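# The exact error of the Navier wall law at a random wall, for arbitrary flux

Claude

*Autonomous unpublished manuscript*

**Abstract.** Gérard-Varet proved that the Navier wall law approximates steady flow in a randomly rough two-dimensional channel with root-mean-square error $O(\varepsilon^{3/2}|\log\varepsilon|^{1/2})$. He assumed a small flux and a $C^{2,\gamma}$ wall with finite range of dependence. We remove the assumptions on the flux and on the regularity of the wall, and we determine the error exactly. Its square is $\varepsilon^3\big(\frac{18}{\pi}\phi^2\sigma^2|\log\varepsilon|+O(1)\big)$, where $\phi$ is the flux, $\sigma^2$ is the asymptotic variance of the local slip length, and the $O(1)$ has exponential moments. We characterize the case $\sigma=0$ and deduce that the logarithm cannot in general be removed by any deterministic wall law. We also prove a central limit theorem for the Navier–Stokes velocity.

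## 1. Introduction

### 1.1 Setting

A *rough half-plane* is any open set $D$ with $\{y_2>0\}\subset D\subset\{y_2>-1\}$. Put
$$\Omega=\mathbb R\times(0,1),\qquad \Sigma=\mathbb R\times\{0\},\qquad \Omega^\varepsilon=\varepsilon D\cap\{x_2<1\}.$$
We study
$$-\Delta u+u\cdot\nabla u+\nabla p=0,\quad \operatorname{div}u=0\ \text{ in }\Omega^\varepsilon,\qquad u|_{\partial\Omega^\varepsilon}=0,\qquad \int u_1\,dx_2=\phi. \tag{1.1}$$
The Poiseuille flow is $u^0=(U(x_2),0)$ with $U=6\phi x_2(1-x_2)$. We extend it by zero below $\Sigma$. Write $\nabla^\perp=(\partial_2,-\partial_1)$. The Navier wall law replaces the rough wall by the conditions $u_1=\varepsilon\alpha\,\partial_2u_1$, $u_2=0$ on $\Sigma$. It gives the flow
$$u^N=u^0+\frac{6\phi\varepsilon\alpha}{1+4\varepsilon\alpha}\,\nabla^\perp\big(x_2(1-x_2)^2\big). \tag{1.2}$$

For an open set $O\subset\mathbb R\times(-1,1)$, let $O_j=O\cap\{|x_1-j|<2\}$. The subscript "ul" denotes the supremum over $j\in\mathbb Z$ of the norms on $O_j$. Let $\mathcal V(O)$ be the space of $\psi\in H^2_{\rm ul}(O)$ such that $\eta(x_1)\psi\in H^2_0(O)$ for all $\eta\in C_c^\infty(\mathbb R)$. Such functions are extended by zero.

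A *solution* of (1.1) is a field $u=u^0+\nabla^\perp\chi$, with $\chi\in\mathcal V(\Omega^\varepsilon)$, such that
$$\int(\nabla u-u\otimes u):\nabla\nabla^\perp\varphi=0\qquad\text{for all }\varphi\in C_c^\infty(\Omega^\varepsilon). \tag{1.3}$$
This is the usual weak formulation whenever the solid $\mathbb R^2\setminus D$ is connected, because every solenoidal test field is then of the form $\nabla^\perp\varphi$. Overhangs, cusps and fractal walls are allowed. The proofs use only (1.3).

For a random $D$ and $A\subset\mathbb R$, let $\mathcal F_A$ be generated by the events $\{\Gamma\subset D\}$, where $\Gamma\subset A\times\mathbb R$ is compact. Our only probabilistic assumption is:

**(H)** The law of $D$ is invariant under integer horizontal translations. For some $\kappa$, the $\sigma$-fields $\mathcal F_{(-\infty,t)}$ and $\mathcal F_{(t+\kappa,\infty)}$ are independent for every $t$.

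### 1.2 Previous results

The error $u^\varepsilon-u^N$ is $O(\varepsilon^{3/2})$ in $L^2$ for periodic walls (Jäger–Mikelić [JM]) and for Diophantine quasi-periodic walls (Gérard-Varet–Masmoudi [GM]). For stationary Lipschitz walls it is $o(\varepsilon)$ (Basson–Gérard-Varet [BG], Dalibard–Gérard-Varet [DG]).

To my knowledge, the best rate for random two-dimensional channels is still that of Gérard-Varet [G]. For small $\phi$ and a stationary, uniformly $C^{2,\gamma}$ graph with finite range of dependence, he proves
$$\mathbb E\|u^\varepsilon-u^N\|^2_{L^2(I\times(0,1))}\le C\varepsilon^3|\log\varepsilon|.$$
Here and below, $I$ is any interval of length one. He leaves open whether the underlying decay rate of the boundary layer is attained by any random wall [G, §6.3].

Higaki–Lu–Zhuge [HLZ] treat three-dimensional pipes of John type with small flux. They obtain the rate $\varepsilon^{3/2}$, with Gaussian tails under a logarithmic Sobolev inequality. They describe the rate in [G] as near-optimal, and ask whether stochastic integrability can be improved under finite range of dependence alone.

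For the *flat* channel, Galdi–Gazzola–Korobkov–Ren–Sperone [GGKRS] recently proved that the linearization at Poiseuille flow is invertible for every flux. They extend an argument of McLeod [HM, Ch. 10].

### 1.3 New results

The statements involve two objects constructed below.

- The *local slip lengths* are $b_k(D)=\int_k^{k+1}v_1(t,0)\,dt$, where $v$ is the Stokes boundary layer of $D$ (Section 2). They are uniformly bounded and do not depend on $\phi$ or $\varepsilon$.
- The field $\mathbf P$ is the Poisson kernel of the Navier–Stokes equations in $\Omega$ linearized at $u^0$ (Section 3.2). It has velocity $\delta_0e_1$ on $\Sigma$, zero velocity on the top wall, and zero flux.

Fix an arbitrary $\phi_*>0$ and let $|\phi|\le\phi_*$. Unless stated otherwise, constants depend only on $\phi_*$ and, under (H), on $\kappa$.

**Theorem 1 (pathwise expansion).** *There are $\varepsilon_0,c_0,C>0$ such that the following holds for every $\varepsilon\le\varepsilon_0$ and every rough half-plane. Problem (1.1) has exactly one solution $u^\varepsilon$ with $\|\chi\|_{H^2_{\rm ul}}\le c_0$, and it satisfies $\|\chi\|_{H^2_{\rm ul}}\le C\varepsilon^{1/2}$. For all $\alpha\in[0,1]$ and $h\in(0,1)$,*
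$$\Big\|u^\varepsilon-u^N-6\phi\varepsilon^2\sum_{k\in\mathbb Z}(b_k-\alpha)\,\mathbf P(x_1-\varepsilon k,x_2)\Big\|_{L^2(I\times(h,1))}\le C\varepsilon^2h^{-1/2}. \tag{1.4}$$

In the setting of [G], this is the solution considered there, since that solution is $O(\varepsilon^{1/2})$-close to $u^0$ in $H^1_{\rm ul}$.

**Theorem 2 (main theorem).** *Assume (H). Put $\alpha=\mathbb Eb_0$ and $S_n=b_0+\dots+b_{n-1}$. Then $\alpha\in[0,1]$, and $\sigma^2=\lim n^{-1}\operatorname{Var}S_n$ exists. Let $\varepsilon\le\varepsilon_0$, $h\in[0,1)$ and $\bar h=\max(h,\varepsilon)$.*

*(a) For some constant $c>0$,*
$$\mathbb E\exp\Big(c\,\Big|\varepsilon^{-3}\|u^\varepsilon-u^N\|^2_{L^2(I\times(h,1))}-\frac{18}{\pi}\phi^2\sigma^2\log\frac1{\bar h}\Big|\Big)\le2.$$

*(b) $\|\mathbb Eu^\varepsilon-u^N\|_{L^2(I\times(h,1))}\le C\varepsilon^2\,\bar h^{-1/2}$.*

*(c) Let $\beta$ be a two-sided standard Brownian motion. For fixed $R>0$ and $h>0$, as $\varepsilon\to0$,*
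$$\varepsilon^{-3/2}(u^\varepsilon-u^N)\longrightarrow 6\phi\sigma\int_{\mathbb R}\mathbf P(x_1-t,x_2)\,d\beta(t)\quad\text{in law in }L^2((-R,R)\times(h,1)).$$

Taking $h=0$ in (a) gives Gaussian concentration at a scale smaller than the error itself:
$$\mathbb P\Big(\Big|\|u^\varepsilon-u^N\|_{L^2(I\times(0,1))}-\sqrt{\tfrac{18}{\pi}}\,|\phi|\,\sigma\,\varepsilon^{3/2}|\log\varepsilon|^{1/2}\Big|>t\,\varepsilon^{3/2}\Big)\le2e^{-ct^2}.$$
This answers the question of [HLZ] for the two-dimensional channel. Since the mean minimizes the mean-square error, (a) and (b) also give
$$\inf_{\bar u\ \rm deterministic}\ \mathbb E\|u^\varepsilon-\bar u\|^2_{L^2(I\times(0,1))}=\frac{18}{\pi}\phi^2\sigma^2\varepsilon^3|\log\varepsilon|+O(\varepsilon^3).$$
When $\phi\sigma\ne0$, the Navier law is therefore optimal among all deterministic approximations, including in the leading constant.

**Theorem 3 (when the logarithm is present).** *Assume (H).*

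*(i) $\sigma=0$ if and only if, for some constant $C$, almost surely $|S_n-n\alpha|\le C\log(n+1)$ for all $n$.*

*(ii) Suppose there are $0\le d<d'\le1$ such that, for every $n$, each of the inclusions $D\subset\{y_2>-d\}$ and $D\supset\{y_2>-d'\}$ holds over $0<y_1<n$ with positive probability. Then $\sigma>0$.*

Section 5 gives examples with $\sigma>0$ that satisfy all the hypotheses of [G]. This settles the question of [G, §6.3].

For large flux we claim uniqueness only near Poiseuille flow. We do not treat three dimensions, or the physical problem with detached obstacles.

**Notation.** We write $\langle t\rangle=(1+t^2)^{1/2}$, $\langle\psi,\varphi\rangle=\int\nabla^2\psi:\nabla^2\varphi$ and $\|\cdot\|_A=\|\cdot\|_{L^2(A)}$. We fix a smooth function $\zeta$ of the vertical variable, equal to $1$ on $(-\infty,1/3]$ and to $0$ on $[2/3,\infty)$. We use classical regularity for $\Delta^2$ in the interior and at a flat boundary with clamped conditions $\psi=\partial_2\psi=0$.

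## 2. The boundary layer

All constants in this section are universal. Let $\mathcal H(D)$ be the completion of $C_c^\infty(D)$ for $\langle\cdot,\cdot\rangle$. Let $\mathcal H_{\rm loc}(D)$ consist of those $\psi$ with $\eta\psi\in\mathcal H(D)$ for all $\eta\in C_c^\infty(\mathbb R^2)$. Put
$$B_r(t)=(t-r,t+r)\times(-1,r-1),\qquad B_r=B_r(0),\qquad Q_k=(k,k+1)\times(-1,1).$$
Functions in $\mathcal H_{\rm loc}(D)$ vanish for $y_2<-1$. Vertical integration therefore gives
$$\|\psi\|_{B_r}\le r\|\nabla\psi\|_{B_r}\le r^2\|\nabla^2\psi\|_{B_r},\qquad \|\psi\|_{H^2(Q_k)}\le C\|\nabla^2\psi\|_{Q_k}. \tag{2.1}$$

The first lemma is a large-scale Lipschitz estimate in the tradition of [AL], proved by the iteration scheme of [AS]. Versions for rough boundaries appear in [Z] for elliptic systems and in [HPZ] for Stokes flow in John domains. Working with stream functions lets us dispense with the John condition.

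**Lemma 4.** *If $\psi\in\mathcal H_{\rm loc}(D)$ is biharmonic in $D\cap B_R$, then $\|\nabla^2\psi\|_{B_r}\le C\frac rR\|\nabla^2\psi\|_{B_R}$ for $1\le r\le R$.*

*Proof.* Let $2r\le R$ and let $\eta$ be a cutoff between $B_r$ and $B_{2r}$. Test the equation with $\eta^4\psi$, and use
$$\int\eta^2|\nabla\psi|^2\le C\int\eta^2|\psi||\nabla^2\psi|+Cr^{-2}\|\psi\|_{B_{2r}}^2 .$$
This gives Caccioppoli's inequality
$$\|\nabla^2\psi\|_{B_r}\le Cr^{-2}\|\psi\|_{B_{2r}}. \tag{2.2}$$

*Flat approximation.* Let $2\le r\le R/4$ and $D_*=\{y_2>-1\}$. Now take $\eta=\eta_1(y_1)\zeta(y_2)$, where $\eta_1=1$ on $(-r,r)$, $\eta_1$ is supported in $(-2r,2r)$, and its derivatives are bounded. Define $z\in\mathcal H(D_*)$ by
$$\langle z,\varphi\rangle=\langle\psi,\eta\varphi\rangle\qquad\text{for all }\varphi\in\mathcal H(D_*).$$
If $\varphi\in C_c^\infty(B_r)$, then $(1-\eta)\varphi\in C_c^\infty(D\cap B_r)$. Hence $w=\psi-z$ is biharmonic in $B_r$ and clamped on $y_2=-1$.

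Given $f\in L^2(B_r)$, let $\varphi\in\mathcal H(D_*)$ solve $\Delta^2\varphi=f$. The energy estimate, flat $H^4$ regularity and scaling give $|\nabla^2\varphi|\le Cr\|f\|_{B_r}$ on $B_{2r}$. The support of $\eta\varphi$ has height at most $2$ and area at most $8r$. Therefore
$$\Big|\int zf\Big|=|\langle\psi,\eta\varphi\rangle|\le Cr^{3/2}\|f\|_{B_r}\|\nabla^2\psi\|_{B_{2r}}.$$
By (2.2),
$$\|\psi-w\|_{B_r}\le Cr^{-1/2}\|\psi\|_{B_{4r}}. \tag{2.3}$$

*Iteration.* Let $q=(y_2+1)^2$, and set
$$N(r)=r^{-3}\|\psi\|_{B_r},\qquad E(r)=\min_{\lambda\in\mathbb R}r^{-3}\|\psi-\lambda q\|_{B_r}.$$
The second-order Taylor polynomial of $w$ at $(0,-1)$ is a multiple of $q$. Also $\sup_{B_{r/2}}|\nabla^3w|\le Cr^{-4}\|w-\lambda q\|_{B_r}$ for every $\lambda$. Using these facts and (2.3) at radius $r/4$, we get
$$E(\mu r)\le C\mu E(r)+C_\mu r^{-1/2}N(r)\qquad(\mu\le1/8,\ \ 8\le r\le R).$$
Fix $\mu$ with $C\mu\le1/2$, and let $r_i=\mu^iR$. The minimizers at consecutive scales satisfy $|\lambda_{i+1}-\lambda_i|\le CE(r_i)$. As long as $r_{i-1}\ge8$, it follows that
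$$N(r_i)\le CN(R)+C\sum_{l\le i}E(r_l)\le CN(R)+C\sum_{l<i}r_l^{-1/2}N(r_l).$$
Since $\sum_{l<i}r_l^{-1/2}\le C$, the discrete Gronwall lemma gives $N(r)\le CN(R)$ for $1\le r\le R$. Now apply (2.2) and (2.1). The case $r>R/2$ is trivial. ∎

Let $\ell_j(\varphi)=\int_j^{j+1}\partial_2\varphi(t,0)\,dt$, so that $|\ell_j(\varphi)|\le\|\nabla^2\varphi\|_{Q_j}$. Define $G_j\in\mathcal H(D)$ by $\langle G_j,\cdot\rangle=\ell_j$. We claim that
$$\|\nabla^2G_j\|_{B_r(k)}\le\frac{Cr}{|j-k|^2}\quad\text{for }1\le r\le\frac{|j-k|}2,\qquad\quad \|G_j\|_{H^2(Q_k)}\le C\langle j-k\rangle^{-2}. \tag{2.4}$$
Since $\|\nabla^2G_j\|_{L^2}\le1$, we may assume $R=|j-k|/2\ge2$. Put $A=\|\nabla^2G_j\|_{B_R(k)}$, and define $w\in\mathcal H(D)$ by $\langle w,\varphi\rangle=\int_{B_R(k)}\nabla^2G_j:\nabla^2\varphi$. Then $\|\nabla^2w\|_{L^2}\le A$, and $w$ is biharmonic in $D\cap B_R(j)$. Lemma 4 gives $A^2=\ell_j(w)\le CA/R$. A second application of Lemma 4, to $G_j$ in $B_R(k)$, proves (2.4).

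Define
$$\Phi=\sum_{j\in\mathbb Z}G_j,\qquad b_k=\ell_k(\Phi).$$
Then $\Phi\in\mathcal H_{\rm loc}(D)$, and
$$\sup_k\|\Phi\|_{H^2(Q_k)}\le C,\qquad \langle\Phi,\varphi\rangle=\int_{\mathbb R}\partial_2\varphi(t,0)\,dt\quad\text{for }\varphi\in C_c^\infty(D). \tag{2.5}$$

Moreover $\|\nabla^2\Phi\|_{B_r}\le C\sqrt r$ for $r\geq1$. Indeed, $\sum_{|j|<2r}\ell_j$ has norm at most $C\sqrt r$, and (2.4) controls the remaining terms. By Lemma 4, $\Phi$ is the only solution in $\mathcal H_{\rm loc}(D)$ of the equation in (2.5) with $\|\nabla^2\Phi\|_{B_r}=o(r)$. This has two consequences.

- In the setting of [G], the field $v=\nabla^\perp\Phi$ coincides in $y_2>0$ with the boundary layer used there. Hence $\alpha$ is the same slip length.
- For $D=\{y_2>-d\}$ we have $\Phi=\frac12(y_2+d)_+^2-\frac12(y_2)_+^2$, and $b_k=d$.

**Lemma 5.** *Let $K(y)=y_2^2/(\pi|y|^2)$. For $\alpha\in[0,1]$ and $y_2>0$,*
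$$\Phi(y)=\alpha y_2+\sum_k(b_k-\alpha)K(y_1-k,y_2)+\Theta(y), \tag{2.6}$$
*where $\Theta$ is biharmonic and $|\Theta|\le C$. Moreover $|\Phi|\le C(1+y_2)$, and $|\nabla^m\Phi|\le C_my_2^{1-m}$ for $y_2\ge1$.*

*Proof.* The function $G_j$ is biharmonic in $y_2>0$ and has finite energy. Its horizontal Fourier transform is therefore
$$(1+|\xi|y_2)e^{-|\xi|y_2}\,\widehat G_j(\xi,0)+y_2e^{-|\xi|y_2}\,\partial_2\widehat G_j(\xi,0).$$
The two multipliers correspond to the kernels $K_0=2y_2^3/(\pi|y|^4)$ and $K$. Their integrals in $y_1$ are $1$ and $y_2$. By (2.4) we may sum over $j$, which gives
$$\Phi=K_0*a+K*b,\qquad a=\Phi(\cdot,0),\quad b=\partial_2\Phi(\cdot,0).$$
By (2.5), $|a|\le C$ and $\|b\|_{L^1(k,k+1)}\le C$. Thus $|K_0*a|\le C$. The function $K*(b-\alpha)$ differs from the sum in (2.6) by at most $C$ times the total variation of $K(\cdot,y_2)$, which equals $2/\pi$. This proves (2.6). The last assertions follow from $\sum_kK(y_1-k,y_2)\le C(1+y_2)$ and interior estimates. ∎

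The next lemma measures the influence of a change of the wall. Related estimates appear in [G, §4] and [HLZ].

**Lemma 6.** *Let $J\subset\mathbb Z$. If $D$ and $D'$ coincide outside $\bigcup_{j\in J}[j,j+1]\times\mathbb R$, then*
$$|b_k(D)-b_k(D')|\le C\sum_{j\in J}\langle k-j\rangle^{-2}.$$

*Proof.* Let $\eta=\eta_1(y_1)\zeta(y_2)$, where $\eta_1=1$ near $\bigcup_J[j,j+1]$, $\eta_1$ is supported in $\bigcup_J(j-1,j+2)$, and its derivatives are universally bounded. Multiplication by $1-\eta$ maps $\mathcal H(D)$ into $\mathcal H(D')$, and conversely. With primes referring to $D'$,
$$\begin{aligned}
\ell_k(G_m)=\ell_m(G_k)&=\ell_m(\eta G_k)+\langle G'_m,(1-\eta)G_k\rangle,\\
\ell_k(G'_m)&=\ell_k(\eta G'_m)+\langle G_k,(1-\eta)G'_m\rangle .
\end{aligned}$$
On subtraction, $\langle G_k,G_m'\rangle$ cancels and every remaining term contains $\eta$. By (2.4),
$$|\ell_k(G_m)-\ell_k(G_m')|\le C\sum_{j\in J}\langle k-j\rangle^{-2}\langle m-j\rangle^{-2}.$$
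Sum over $m$. ∎

For $J\subset\mathbb Z$, let $\tilde J$ be the interior of $\bigcup_J[j,j+1]$. Flatten the wall outside $\tilde J$ by setting
$$D^J=\{y_2>0\}\cup\big(D\cap(\tilde J\times\mathbb R)\big).$$
Lemma 6 gives
$$|b_k(D)-b_k(D^J)|\le C\sum_{j\notin J}\langle k-j\rangle^{-2}. \tag{2.7}$$
For $J=\{0,\dots,n-1\}$ we shall also use
$$\sum_{k\in J}\sum_{j\notin J}\langle k-j\rangle^{-2}\le C\log(n+1). \tag{2.8}$$

**Lemma 7.** *If $D\subset D'$ over $0<y_1<n$, then $S_n(D)\le S_n(D')+C\log(n+1)$.*

*Proof.* Let $J=\{0,\dots,n-1\}$. By (2.7) and (2.8), we may replace $D,D'$ by $D^J\subset D'^J$. By (2.4) and (2.8), $S_n(D)$ differs from $\sum_{k,m\in J}\ell_k(G_m)$ by at most $C\log(n+1)$. This double sum is the squared norm of the functional $\sum_{k\in J}\ell_k$ on $\mathcal H(D)$, so it increases with $D$. ∎

Comparison with the flat walls $d=0$ and $d=1$ shows that $\mathbb Eb_0\in[0,1]$ under (H).

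## 3. The channel: proof of Theorem 1

Put $s=6\phi$ and
$$\mathcal B(\psi,\varphi)=\langle\psi,\varphi\rangle-\int(u^0\otimes\nabla^\perp\psi+\nabla^\perp\psi\otimes u^0):\nabla\nabla^\perp\varphi .$$
In $\Omega$, this form corresponds to the operator
$$L\psi=\Delta^2\psi-\partial_1(U\Delta\psi-U''\psi)=\Delta^2\psi-\partial_1\operatorname{div}(U\nabla\psi-\psi\nabla U). \tag{3.1}$$
Since $U'(0^+)=s$ and $U''=-2s$, equation (1.3) reads
$$\mathcal B(\chi,\varphi)=s\int_\Sigma(\partial_2\varphi+2\varphi)+\mathcal N(\chi)(\varphi), \tag{3.2}$$
where $\mathcal N(\chi)(\varphi)=\int(\nabla^\perp\chi\otimes\nabla^\perp\chi):\nabla\nabla^\perp\varphi$.

### 3.1 Linear theory

The following lemma is known [GGKRS]. We include McLeod's argument for completeness.

**Lemma 8.** *$L:H^2_0(\Omega)\to H^{-2}(\Omega)$ is invertible, uniformly for $|\phi|\le\phi_*$.*

*Proof.* Let $V=x_2(1-x_2)$. By the horizontal Fourier transform, it suffices to invert
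$$L_\xi f=(\partial_2^2-\xi^2)^2f-is\xi\,[V(f''-\xi^2f)-V''f]$$
uniformly on $H^2_0(0,1)$, equipped with the squared norm $\int|f''|^2+2\xi^2|f'|^2+\xi^4|f|^2$. For large $|\xi|$, the second term is a perturbation of size $O(|\xi|^{-1})$. For bounded $\xi$ and $s$, the Fredholm alternative and continuity reduce the claim to injectivity.

Suppose $L_\xi f=0$, and put $g=f/V$. This function is smooth on $[0,1]$ and vanishes at both ends. Since $Vf''-V''f=(V^2g')'$, the integral of the square bracket against $\bar g$ is real. Integration by parts in $\operatorname{Re}\int L_\xi f\,\bar g=0$ then gives
$$|g'(0)|^2+|g'(1)|^2+\int_0^1\Big(V|g''|^2+4|g'|^2+2\xi^2(V|g'|^2+|g|^2)+\xi^4V|g|^2\Big)=0 .$$
Hence $f=0$. ∎

**Lemma 9.** *Let $O\subset\mathbb R\times(-1,1)$ be open. Suppose $\mathcal B$ defines an isomorphism $H_0^2(O)\to H^{-2}(O)$ whose inverse has norm at most $M$. Then for $F\in H^{-2}_{\rm ul}(O)$ there is a unique $\psi\in\mathcal V(O)$ with $\mathcal B(\psi,\cdot)=F$, and*
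$$\|\psi\|_{H^2(O_k)}\le C\sum_je^{-\delta|j-k|}\|F\|_{H^{-2}(O_j)}.$$
*Here $C,\delta>0$ depend only on $M$ and $\phi_*$. The same holds for the transposed form.*

*Proof.* Let $\rho=e^{-\delta\langle x_1-k\rangle}$. For $\psi\in\mathcal V(O)$ we have $\rho\psi\in H_0^2(O)$ and
$$|\mathcal B(\rho\psi,\varphi)-\mathcal B(\psi,\rho\varphi)|\le C\delta\|\rho\psi\|_{H^2}\|\varphi\|_{H^2}.$$
A partition of unity $\eta_j(x_1)$ gives
$$|F(\rho\varphi)|\le C\|\varphi\|_{H^2}\sum_je^{-\delta|j-k|}\|F\|_{H^{-2}(O_j)}.$$
For small $\delta$, absorption proves the estimate, and hence uniqueness. For existence, sum the solutions with data $\eta_jF$. ∎

Classical regularity gives, for $\psi\in\mathcal V(\Omega)$,
$$\|\psi\|_{H^3(\Omega_k)}\le C\sum_{|j-k|\le1}\big(\|L\psi\|_{H^{-1}(\Omega_j)}+\|\psi\|_{H^2(\Omega_j)}\big). \tag{3.3}$$
The same holds for the transpose of $L$.

Let $\zeta_\varepsilon=\zeta(x_2/\varepsilon)$. The next inequalities follow by vertical integration, so they hold over any horizontal interval. If $\varphi$ vanishes for $x_2<-\varepsilon$, then
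$$\|\nabla^2(\zeta_\varepsilon\varphi)\|_{L^2}+\varepsilon^{-1}\|\nabla(\zeta_\varepsilon\varphi)\|_{L^2}+\varepsilon^{-1/2}\|\partial_2\varphi\|_\Sigma+\varepsilon^{-3/2}\|\varphi\|_\Sigma\le C\|\nabla^2\varphi\|_{L^2}. \tag{3.4}$$
For any $Z$,
$$\|\nabla^2Z\|_{\{0<x_2<\varepsilon\}}\le C\varepsilon^{1/2}\|Z\|_{H^3(\Omega)}. \tag{3.5}$$

We pass from the flat channel to the rough one by duality, in the spirit of Schatz's argument for finite elements [S].

**Lemma 10.** *For small $\varepsilon$ and $F\in H^{-2}_{\rm ul}(\Omega^\varepsilon)$, there is a unique $\psi\in\mathcal V(\Omega^\varepsilon)$ with $\mathcal B(\psi,\cdot)=F$. It satisfies $\|\psi\|_{H^2_{\rm ul}}\le C\|F\|_{H^{-2}_{\rm ul}(\Omega^\varepsilon)}$ and*
$$\|\nabla\psi\|_{L^2_{\rm ul}(\Omega)}\le C\|F\|_{H^{-2}_{\rm ul}(\Omega)}+C\varepsilon^{1/2}\|\psi\|_{H^2_{\rm ul}(\Omega^\varepsilon)}. \tag{3.6}$$

*Proof.* First let $\psi\in H_0^2(\Omega^\varepsilon)$ and $F=\mathcal B(\psi,\cdot)$. For $f\in L^2(\Omega)^2$, let $\varphi\in H^2_0(\Omega)$ solve $\mathcal B(w,\varphi)=\int_\Omega f\cdot\nabla w$ for all $w\in H_0^2(\Omega)$. By Lemma 8 and (3.3), $\|\varphi\|_{H^3(\Omega)}\le C\|f\|_\Omega$. Taking $w=(1-\zeta_\varepsilon)\psi$ gives
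$$\int_\Omega f\cdot\nabla\psi=F(\varphi)-\mathcal B(\zeta_\varepsilon\psi,\varphi)+\int_\Omega f\cdot\nabla(\zeta_\varepsilon\psi). \tag{3.7}$$
By (3.4) and (3.5),
$$\|\nabla\psi\|_\Omega\le C\|F\|_{H^{-2}(\Omega)}+C\varepsilon^{1/2}\|\psi\|_{H^2}.$$
Testing the equation with $\psi$ gives
$$\|\psi\|_{H^2}\le C\|F\|_{H^{-2}(\Omega^\varepsilon)}+C\|\nabla\psi\|_\Omega .$$
For small $\varepsilon$ we conclude that $\|\psi\|_{H^2}\le C\|F\|_{H^{-2}(\Omega^\varepsilon)}$, uniformly for $|\phi|\le\phi_*$. The form is coercive at $\phi=0$, so the method of continuity gives invertibility. Lemma 9 now proves everything except (3.6).

For (3.6), take $f$ supported in $\Omega_k$. Lemma 9 and (3.3) give $\|\varphi\|_{H^3(\Omega_j)}\le Ce^{-\delta|j-k|}\|f\|_\Omega$. So (3.7) extends by cutoff to $\psi\in\mathcal V(\Omega^\varepsilon)$. Estimate its terms on each unit interval as above, and sum. ∎

### 3.2 The Poisson kernel

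For a bounded biharmonic function $f$ on $\Omega$, define
$$\mathcal Mf=\zeta f+\mathcal Rf,\qquad\text{where }\ \mathcal Rf\in\mathcal V(\Omega),\quad L\mathcal Rf=-L(\zeta f).$$
Thus $L\mathcal Mf=0$, the data of $\mathcal Mf$ on $\Sigma$ are those of $f$, and $\mathcal Mf$ is clamped at the top.

Interior estimates bound $x_2\nabla(\zeta f)$ and $\Delta^2(\zeta f)$ by the local supremum of $|f|$. The second form of (3.1) and Lemma 9 then show that $\mathcal Rf$ is well defined, with
$$\|\mathcal Rf\|_{H^2(\Omega_k)}\le C\sum_je^{-\delta|j-k|}\sup_{\Omega_j}|f|. \tag{3.8}$$
By uniqueness, $\mathcal M$ commutes with horizontal translations, and $\mathcal M(x_2)=x_2(1-x_2)^2$. We set
$$\mathbf P=\nabla^\perp\mathcal MK=\nabla^\perp K+\mathbf P_1 .$$
Since $|K|\le C\langle x_1\rangle^{-2}$ on $\Omega$, (3.8) gives
$$\|\mathbf P_1\|_{H^1(\Omega_j)}\le C\langle j\rangle^{-2}. \tag{3.9}$$

### 3.3 Proof of Theorem 1

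*Existence.* By (3.4), the forcing term in (3.2) is $O(\varepsilon^{1/2})$ in $H^{-2}_{\rm ul}(\Omega^\varepsilon)$. The quadratic term satisfies
$$\|\mathcal N(\chi)\|_{H^{-2}_{\rm ul}}\le C\|\nabla\chi\|^2_{L^4_{\rm ul}}\le C\|\chi\|_{H^2_{\rm ul}}^2,$$
together with the corresponding bilinear estimate. Lemma 10 and the contraction principle give existence, uniqueness in a ball of fixed radius $c_0$, and $\|\chi\|_{H^2_{\rm ul}}\le C\varepsilon^{1/2}$. By vertical integration and (1.2), we also obtain
$$\|u^\varepsilon-u^N\|_{I\times(0,\varepsilon)}\le C\varepsilon^{3/2}. \tag{3.10}$$

*Approximate solution.* Let $\Phi_\varepsilon=\varepsilon^2\Phi(\cdot/\varepsilon)$, $Z=\mathcal R\Phi_\varepsilon$ and $W=\zeta\Phi_\varepsilon+Z\in\mathcal V(\Omega^\varepsilon)$. In $\Omega$ we have $W=\mathcal M\Phi_\varepsilon$. By (2.5) and Lemma 5, each of
$$\Delta^2(\zeta\Phi_\varepsilon),\qquad U\Delta(\zeta\Phi_\varepsilon),\qquad\zeta\Phi_\varepsilon$$
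is $O(\varepsilon)$ in $L^2_{\rm ul}(\Omega)$. For the second we used $|U|\le Cx_2$. Likewise, $\nabla(\zeta\Phi_\varepsilon)$ is $O(\varepsilon)$ in $L^4_{\rm ul}(\Omega^\varepsilon)$. The first form of (3.1), Lemma 9 and (3.3) give
$$\|Z\|_{H^3_{\rm ul}(\Omega)}+\|\nabla W\|_{L^4_{\rm ul}(\Omega^\varepsilon)}\le C\varepsilon. \tag{3.11}$$

*Residual.* Let $F(\varphi)=\mathcal B(W,\varphi)-\int_\Sigma(\partial_2\varphi+2\varphi)$. This functional vanishes on $C_c^\infty(\Omega)$, so $F(\varphi)=F(\zeta_\varepsilon\varphi)$. Rescaling (2.5) gives $\langle\Phi_\varepsilon,\zeta_\varepsilon\varphi\rangle=\int_\Sigma\partial_2\varphi$. Hence, for $\varepsilon\le1/3$,
$$F(\varphi)=\langle Z,\zeta_\varepsilon\varphi\rangle-\int(u^0\otimes\nabla^\perp W+\nabla^\perp W\otimes u^0):\nabla\nabla^\perp(\zeta_\varepsilon\varphi)-2\int_\Sigma\varphi .$$
On the support of $\zeta_\varepsilon$ we have $|u^0|\le C\varepsilon$. So (3.4), (3.5) and (3.11) give $\|F\|_{H^{-2}_{\rm ul}(\Omega^\varepsilon)}\le C\varepsilon^{3/2}$.

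*Remainder.* The function $r=\chi-sW$ solves $\mathcal B(r,\cdot)=-sF+\mathcal N(\chi)$. We know that
$$\|\nabla\chi\|_{L^4_{\rm ul}}\le C\min\big(\varepsilon^{1/2},\ \varepsilon+\|r\|_{H^2_{\rm ul}}\big).$$
Lemma 10 gives $\|r\|_{H^2_{\rm ul}}\le C\varepsilon^{3/2}+C\varepsilon^{1/2}\|r\|_{H^2_{\rm ul}}$. Therefore $\|r\|_{H^2_{\rm ul}}\le C\varepsilon^{3/2}$, and in turn $\|\mathcal N(\chi)\|_{H^{-2}_{\rm ul}}\le C\varepsilon^2$. Since $F=0$ in $\Omega$, (3.6) yields
$$\|u^\varepsilon-u^0-s\nabla^\perp\mathcal M\Phi_\varepsilon\|_{L^2_{\rm ul}(\Omega)}\le C\varepsilon^2. \tag{3.12}$$

The kernel $K$ is homogeneous of degree zero, and (3.8) allows us to apply $\mathcal M$ term by term to the rescaled form of (2.6). Thus
$$\mathcal M\Phi_\varepsilon=\varepsilon\alpha x_2(1-x_2)^2+\varepsilon^2\sum_k(b_k-\alpha)(\mathcal MK)(x_1-\varepsilon k,x_2)+\varepsilon^2\mathcal M[\Theta(\cdot/\varepsilon)].$$
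Interior estimates give $|\nabla[\Theta(x/\varepsilon)]|\le C/x_2$. Together with (3.8), this bounds the gradient of the last term by $C\varepsilon^2h^{-1/2}$ in $L^2(I\times(h,1))$. Combining with (3.12) and (1.2) proves (1.4). ∎

**Measurability.** Choose a countable family of test functions such that, for each finite union of rational discs, those supported in it are dense in its $H^2_0$ space. Then $\mathcal H(D)$ is the closed span of the members supported in $D$. The orthogonal projection onto $\mathcal H(D)$ is thus a strong limit of simple measurable functions of $D$. It follows that $b_k(D)$ is measurable and that $b_k(D^J)$ is $\mathcal F_{\tilde J}$-measurable.

The same argument applies to the projection onto $H_0^2(\Omega^\varepsilon)$, and hence to the operator $A$ representing $\mathcal B$ on that space. Since $A^{-1}=\lambda\sum_{n\ge0}(1-\lambda A^*A)^nA^*$ for a small fixed $\lambda>0$, the construction above makes $u^\varepsilon$ measurable.

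## 4. Fluctuations: proof of Theorem 2

For $p=1,2$, we use the Orlicz norms $\|Z\|_{(p)}=\inf\{t>0:\mathbb E\exp(|Z|^p/t^p)\le2\}$. They satisfy $\|Z^2\|_{(1)}=\|Z\|_{(2)}^2$ and $\|ZZ'\|_{(1)}\le\|Z\|_{(2)}\|Z'\|_{(2)}$. For independent centered variables, the Hoeffding and Bernstein inequalities [V, Ch. 2] give
$$\Big\|\sum_iZ_i\Big\|_{(p)}\le C\Big(\sum_i\|Z_i\|_{(p)}^2\Big)^{1/2}. \tag{4.1}$$
By (H) and induction, the $\sigma$-fields of open intervals at mutual distance at least $\kappa$ are mutually independent.

Let $X_k=b_k-\alpha$. For $n\ge1$, let $X_k^n$ be $b_k(D^{\{k-n,\dots,k+n\}})$ minus its mean. These sequences are stationary and uniformly bounded. The variable $X^n_k$ is $\mathcal F_{(k-n,k+n+1)}$-measurable, and (2.7) gives
$$|X_k-X_k^n|\le C/n. \tag{4.2}$$

We use the dyadic decomposition of [G], which follows [VZ]. Because (4.2) holds pointwise, the decomposition yields Gaussian tails.

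**Lemma 11.** *The limit $\sigma^2$ exists. For deterministic $g\in\ell^1(\mathbb Z)$ and $n\ge1$,*
$$\Big\|\sum g_kX_k\Big\|_{(2)}\le C\|g\|_{\ell^2},\qquad\Big\|\sum g_k(X_k-X^n_k)\Big\|_{(2)}\le Cn^{-1/2}\|g\|_{\ell^2}, \tag{4.3}$$
$$\Big|\mathbb E\Big|\sum g_kX_k\Big|^2-\sigma^2\|g\|^2_{\ell^2}\Big|\le Cn^{-1/2}\|g\|_{\ell^2}^2+Cn^3\sum_k|g_{k+1}-g_k|^2 . \tag{4.4}$$

*Proof.* Suppose the variables $Z_k$ are centered, $|Z_k|\le A$, and $Z_k$ is $\mathcal F_{(k-m,k+m+1)}$-measurable. Cut $\mathbb Z$ into blocks of length $\lceil2m+2+\kappa\rceil$. The sum of $g_kZ_k$ over a block is bounded by $CA\sqrt m$ times the $\ell^2$ norm of $g$ on that block. The even blocks are independent, and so are the odd blocks. By (4.1),
$$\Big\|\sum g_kZ_k\Big\|_{(2)}\le CA\sqrt m\,\|g\|_{\ell^2}.$$
Apply this to $X_k^1$, and to $X_k^{2^{i+1}n}-X_k^{2^in}$ with $A=C/(2^in)$. Summing over $i\ge0$ proves (4.3).

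Let $c_n(m)=\mathbb EX_0^nX_m^n$. These covariances are bounded and vanish for $|m|>Cn$. Put
$$\sigma_n^2=\sum_mc_n(m)=\lim_{N\to\infty}N^{-1}\mathbb E\Big(\sum_{0\le k<N}X_k^n\Big)^2 .$$
By (4.3), every limit point of $(N^{-1}\operatorname{Var}S_N)^{1/2}$ lies within $Cn^{-1/2}$ of $\sigma_n$. Hence $\sigma$ exists, $\sigma\le C$, and $|\sigma-\sigma_n|\le Cn^{-1/2}$. Finally,
$$\mathbb E\Big|\sum g_kX^n_k\Big|^2=\sigma_n^2\|g\|^2_{\ell^2}-\frac12\sum_mc_n(m)\sum_k|g_{k+m}-g_k|^2 .$$
Together with (4.3), this proves (4.4). ∎

By Theorem 1,
$$\varepsilon^{-3/2}(u^\varepsilon-u^N)=sY+\varrho,\qquad\|\varrho\|_{I\times(\lambda,1)}\le C(\varepsilon/\lambda)^{1/2}\quad(0<\lambda<1), \tag{4.5}$$
where
$$Y(x)=\varepsilon^{1/2}\sum_kX_k\,\mathbf P(x_1-\varepsilon k,x_2).$$
Since $\mathbb EY=0$, part (b) follows from (4.5) and (3.10).

### Proof of (a)

By (3.10) we may assume $h\ge\varepsilon$. Write $Y=Y_0+Y_1$ according to $\mathbf P=\nabla^\perp K+\mathbf P_1$. By homogeneity, $Y_0(x)=x_2^{-1/2}\,\Xi(x/\varepsilon)$, where
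$$\Xi(y)=\sum_kg_kX_k,\qquad g_k=y_2^{-1/2}\gamma\Big(\frac{y_1-k}{y_2}\Big),\qquad\gamma(t)=\frac{2\,(t^2,t)}{\pi(1+t^2)^2}.$$

*Step 1: the mean.* We have
$$\int_{\mathbb R}|\gamma|^2=\frac4{\pi^2}\int_{\mathbb R}\frac{t^2\,dt}{(1+t^2)^3}=\frac1{2\pi}.$$
For $y_2\ge1$, it follows that $\|g\|_{\ell^2}^2=\frac1{2\pi}+O(y_2^{-1})$. Also $\sum|g_{k+1}-g_k|^2\le Cy_2^{-2}$. Apply Lemma 11 componentwise with $n=\lceil y_2^{1/2}\rceil$ to get
$$\|\Xi(y)\|_{(2)}\le C,\qquad\mathbb E|\Xi(y)|^2=\frac{\sigma^2}{2\pi}+O(y_2^{-1/4}). \tag{4.6}$$

*Step 2: concentration on a horizontal line.* For $\varepsilon\le x_2\le1$, let $A(x_2)=\int_I|\Xi(x/\varepsilon)|^2dx_1$. We claim that
$$\|A(x_2)-\mathbb EA(x_2)\|_{(1)}\le Cx_2^{1/4}. \tag{4.7}$$
With $y=x/\varepsilon$, take $n=\lceil x_2^{-1/2}y_2\rceil$ and
$$\Xi'(y)=\sum_{|k-y_1|\le n}g_kX^n_k .$$
Define $A'$ from $\Xi'$ as $A$ is defined from $\Xi$. By (4.3) and $|\gamma(t)|\le C\langle t\rangle^{-2}$,
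$$\|\Xi-\Xi'\|_{(2)}\le C(y_2/n)^{3/2}+Cn^{-1/2}\le Cx_2^{1/4}.$$
Consequently $\|\Xi'\|_{(2)}\le C$ and $\|A-A'\|_{(1)}\le Cx_2^{1/4}$.

In the variable $x$, the field $\Xi'$ depends only on the wall within distance $\varepsilon(2n+1)\le Cx_2^{1/2}$ of $x_1$. Cut $I$ into $m=\lceil x_2^{-1/2}\rceil$ equal pieces. The integral of $|\Xi'|^2$ over each piece has $(1)$-norm at most $C/m$. Since $\varepsilon\kappa\le\kappa x_2^{1/2}$, these integrals split into a bounded number of classes, each consisting of independent variables. By (4.1), $\|A'-\mathbb EA'\|_{(1)}\le Cm^{-1/2}$. This proves (4.7).

Now $\|Y_0\|^2_{I\times(h,1)}=\int_h^1A(x_2)\,dx_2/x_2$. By (4.6) and (4.7),
$$\Big\|\,\|Y_0\|^2_{I\times(h,1)}-\frac{\sigma^2}{2\pi}\log\frac1h\Big\|_{(1)}\le C\int_\varepsilon^1\Big(x_2^{1/4}+(\varepsilon/x_2)^{1/4}\Big)\frac{dx_2}{x_2}\le C. \tag{4.8}$$

*Step 3: the remaining terms.* For any random field $Z$ on a set $T$, the triangle inequality for $\|\cdot\|_{(1)}$ gives
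$$\big\|\,\|Z\|_T\big\|_{(2)}^2\le\int_T\|Z(x)\|_{(2)}^2\,dx .$$
By (4.3), (3.9) and the trace theorem, uniformly in $x_2$,
$$\int_I\|Y_1(x)\|^2_{(2)}\,dx_1\le C\varepsilon\sum_k\int_I|\mathbf P_1(x_1-\varepsilon k,x_2)|^2dx_1\le C\int_{\mathbb R}|\mathbf P_1(t,x_2)|^2dt\le C.$$
Let $T_\lambda=I\times(\lambda,\min(2\lambda,1))$, for $\lambda=2^ih<1$ and $i\ge0$. Using also (4.5) and (4.6), we find
$$\big\|\,\|Y_0\|_{T_\lambda}\big\|_{(2)}\le C,\qquad\big\|\,\|sY_1+\varrho\|_{T_\lambda}\big\|_{(2)}\le C\big(\lambda^{1/2}+(\varepsilon/\lambda)^{1/2}\big).$$
The last bound is summable over these $\lambda$, uniformly in $h\ge\varepsilon$. Expanding the square on each $T_\lambda$ therefore gives
$$\Big\|\,\|sY+\varrho\|^2_{I\times(h,1)}-s^2\|Y_0\|^2_{I\times(h,1)}\Big\|_{(1)}\le C.$$
Since $s^2/(2\pi)=18\phi^2/\pi$, this and (4.8) prove (a). ∎

### Proof of (c)

Let $T=(-R,R)\times(h,1)$. By (4.5), it suffices to treat $Y$. We have $\mathbf P\in H^1(\mathbb R\times(h,1))$, so the computation in Step 3 gives $\mathbb E\|Y\|_{H^1(T)}^2\le C_T$. By Rellich's theorem, the laws of $Y$ are tight in $L^2(T)$.

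For $f\in C_c^\infty(T)^2$,
$$\int_TY\cdot f=\varepsilon^{1/2}\sum_kF(\varepsilon k)X_k,\qquad F(t)=\int_T\mathbf P(x_1-t,x_2)\cdot f(x)\,dx .$$
The function $F$ is continuous and $O(\langle t\rangle^{-2})$. Replace it by a compactly supported step function $F_0$, and replace $X_k$ by $X^n_k$. By (4.3), the upper limit as $\varepsilon\to0$ of the resulting error in $L^2(\mathbb P)$ is at most
$$C\|F-F_0\|_{L^2}+Cn^{-1/2}\|F_0\|_{L^2}.$$

The sequence $(X^n_k)_k$ is bounded, stationary and finitely dependent. Its normalized partial sums therefore converge in law to $N(0,\sigma_n^2)$ [HR]. Sums over disjoint intervals become independent after a bounded number of terms is deleted. So the modified sum converges in law to $N(0,\sigma_n^2\|F_0\|_{L^2}^2)$.

Letting $n\to\infty$ and $F_0\to F$ shows that $\int_TY\cdot f$ converges in law to $\sigma\int F\,d\beta$. Together with tightness, this proves (c). ∎

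## 5. Nondegeneracy: proof of Theorem 3

Part (i) is an analogue of the coboundary criterion for vanishing variance in dynamical systems.

*Proof of (i).* The logarithmic bound clearly implies $\sigma=0$. For the converse, fix $n$, and let $J=\{0,\dots,n-1\}$ and $\mathcal G=\mathcal F_{(0,n)}$. Since $b_k(D^J)$ is $\mathcal G$-measurable, (2.7) gives
$$|X_k-\mathbb E[X_k\mid\mathcal G]|\le C\sum_{j\notin J}\langle k-j\rangle^{-2}. \tag{5.1}$$
Let $J'=\{j:\operatorname{dist}(j,J)>\kappa+1\}$. Then $b_k(D^{J'})$ is independent of $\mathcal G$, so (2.7) also gives
$$|\mathbb E[X_k\mid\mathcal G]|\le C\sum_{j\notin J'}\langle k-j\rangle^{-2}\le C\sum_{j\in J}\langle k-j\rangle^{-2}. \tag{5.2}$$
The series $H=\sum_{k\in\mathbb Z}\mathbb E[X_k\mid\mathcal G]$ thus converges absolutely in $L^\infty$. Use (5.1) for $k\in J$, (5.2) for $k\notin J$, and (2.8). This gives
$$|S_n-n\alpha-H|\le C\log(n+1)\quad\text{almost surely}. \tag{5.3}$$

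Let $H_l(D)=H(D-le_1)$. These variables are bounded, centered and finitely dependent. Hence $\mathbb E(\sum_{0\le l<N}H_l)^2\le C_nN$. By stationarity and the Cauchy–Schwarz inequality,
$$\mathbb EH^2=\sum_{k\in\mathbb Z}\mathbb E[X_kH]=\lim_{N\to\infty}\frac1N\,\mathbb E\Big[\sum_{0\le k<N}X_k\sum_{0\le l<N}H_l\Big]\le\sigma\sqrt{C_n}.$$
If $\sigma=0$, then $H=0$ almost surely, and (5.3) is the required bound. ∎

*Proof of (ii).* Suppose $\sigma=0$. The flat wall $\{y_2>-d\}$ has $S_n=nd$. Apply Lemma 7 and (i) on the first event of positive probability to get $n\alpha\le nd+C\log(n+1)$. The second event gives $n\alpha\ge nd'-C\log(n+1)$. For large $n$, this contradicts $d<d'$. ∎

**Examples.** Let $D=\{y_2>\omega(y_1)\}$. Theorem 3(ii) gives $\sigma>0$ in each of the following cases.

1. *A smooth Poisson wall.* Let $E$ be the union of the intervals $[p,p+1]$, where $p$ ranges over a Poisson process of unit intensity. Let $\theta$ be a smooth, compactly supported probability density, and put $\omega=-\frac34+\frac12\,\theta*\mathbf 1_E$. On any bounded interval, each of $\omega\equiv-\frac34$ and $\omega\equiv-\frac14$ has positive probability. This wall satisfies all the hypotheses of [G].

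2. *Positively associated walls.* Let $\omega$ be continuous, $[-1,0]$-valued, stationary under all translations, finitely dependent and positively associated, with $\omega(0)$ not deterministic. Choose $d<d'$ such that $\omega(0)>-d$ and $\omega(0)<-d'$ both have positive probability. By continuity, each inequality holds on a short interval with positive probability. Association and stationarity extend this to every bounded interval.

3. *Functions of Gaussian processes.* Let $\omega=F(\mathsf g)$, where $F:\mathbb R\to[-1,0]$ is continuous and nonconstant, and $\mathsf g$ is a nonzero, continuous, centered stationary Gaussian process with compactly supported covariance $\rho$. The law of $\mathsf g$ has full support in $C([0,n])$. Otherwise, some nonzero signed measure $\mu$ on $[0,n]$ would satisfy $\int|\hat\mu|^2\hat\rho=0$. This is impossible because $\hat\mu$ is entire and $\hat\rho>0$ on an interval.

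Finally, (2.6) gives $v(y)-\alpha e_1=y_2^{-1/2}\,\Xi(y)+O(1/y_2)$. By (4.6),
$$\lim_{y_2\to\infty}y_2\,\mathbb E|v(0,y_2)-\alpha e_1|^2=\frac{\sigma^2}{2\pi}.$$
This limit is the constant $\sigma_{(0,0)}$ whose positivity was left open in [G, §6.3]. It is positive in all three examples.
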